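\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dclsa}{\mathrm{dcl}^{\mathrm{sa}}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathrel{\perp}}

\title{Groups in separably closed valued fields\\ are groups of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

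\begin{document}
\maketitle

\begin{abstract}
We prove that every group definable in the geometric sorts of a separably closed valued field, of any imperfection degree, is definably isomorphic to the group of rational points of a group definable in the algebraic closure. In finite imperfection degree this covers all interpretable groups and settles two questions of Rideau.
\end{abstract}

In \cite{BD}, Bouscaren and Delon proved that a group definable in a separably closed field $K$ of finite imperfection degree is definably isomorphic to the group of $K$-points of an algebraic group. Like Pillay's embedding theorem for differentially closed fields \cite{Pil97}, their result combines the generic types of a stable group with Weil's theorem on birational group laws \cite{Wei}. In infinite imperfection degree, Bartnick \cite{Bar} recently showed that connected type-definable groups embed in algebraic groups.

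Once a valuation is added, the theory is unstable. Let $M$ be a separably closed valued field of finite imperfection degree. Using the group chunk theorem of \cite{HR}, Rideau \cite{Rid} showed that a group interpretable in $M$ embeds definably in a group interpretable in the valued field $M\alg$, provided it has a complete definable generic type. He asked whether this hypothesis can be weakened to definable amenability, and whether the embedding can be made onto. Pillay, Point and Rideau-Kikuchi \cite{PPR} later obtained an embedding theorem with no such hypothesis for geometric fields with generic derivations. Their proof is in characteristic zero and relies on the Morley rank of differentially closed fields. To our knowledge, both questions of \cite{Rid} have remained open.

Our goal is to prove the full analogue of the Bouscaren--Delon theorem. We show in Theorem~\ref{main} that, whatever the imperfection degree, \emph{every} group definable in the geometric sorts of $M$ is definably \emph{isomorphic} to $H(M)$ for some group $H$ definable in $M\alg$. In finite degree this applies to all interpretable groups, and the only additional parameters needed are a $p$-basis. In the setting of \cite{Rid}, without these parameters, there is always an embedding (Theorem~\ref{hasse}) but not always an isomorphism (Example~\ref{nobasis}). In infinite degree no additional parameters are needed, and the restriction to the geometric sorts is necessary (Example~\ref{quotient}). The same proof extends the Bouscaren--Delon theorem itself to infinite imperfection degree (Theorem~\ref{pure}).

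The main difficulty is that definable bijections do not preserve dimension: $K$ contains a definable copy of each $K^n$. We therefore define generics through forking in the pure field. We then enlarge the coordinates of a generic by those of its translates, an idea taken from \cite{BD}. The key step, Proposition~\ref{Ffree}, is a deformation argument showing that these coordinates are separably algebraic over independent generic elements of the field. From then on the generics are governed by the dimension theory of $M\alg$ and, as in \cite{PPR}, they yield a definable partial type there.

Section~\ref{sec:types} describes types and independence, and Section~\ref{sec:gen} constructs the generics. In Section~\ref{sec:cf} we build the new coordinates, and in Section~\ref{sec:chunk} we derive a group chunk from them. The isomorphism theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:hasse} deals with Hasse derivations and arbitrary parameters.

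\section{Types and independence}\label{sec:types}

Let $U$ be a sufficiently saturated and homogeneous separably closed non-trivially valued field of characteristic $p$ and imperfection degree $e$, with $1\leq e\leq\infty$. (For perfect fields there is nothing to prove.) We view $U$ in the geometric sorts of \cite{HHM}. These are the field $K$ and the \emph{imaginary} sorts, which are quotients of the groups $\mathrm{GL}_n(K)$ by open subgroups. Since $K$ is dense in $K\alg$, the structures $U$ and $U\alg$ have the same imaginary elements \cite[Section 2]{HKR}. Parameter sets are small, and $B_K$ denotes the field part of a set or tuple $B$. The separable closure of a field $E$ is $E^s$, and $E\vee E'$ stands for $(EE')^s$.

Let $\Omega\succ U\alg$ be a larger saturated algebraically closed valued field. It eliminates imaginaries \cite{HHM}. Sets definable in $\Omega$ are called \emph{semialgebraic}, $\dclsa$ is definable closure in $\Omega$, and a \emph{partial isomorphism} is a partial elementary map of $\Omega$. Other model-theoretic notions refer to $U$. If $X$ is semialgebraic over $U$, then the set $X(U)$ of its points with coordinates in $U$ is definable, by quantifier elimination in $\Omega$.

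We use the standard dimension theory of $\Omega$ \cite{vdD,HHM}. A field element algebraic over $B$ in $\Omega$ is field-theoretically algebraic over $B_K$. We write $\dim(x/B)$ for the transcendence degree of $x_K$ over $B_K$. If $X$ is semialgebraic over $B$, then $\dim X=\max_{x\in X}\dim(x/B)$ is the dimension of the Zariski closure of its projection to the field coordinates. It does not depend on $B$ and is definable in families. A semialgebraic subset of affine $d$-space has dimension $d$ exactly when it has non-empty interior.

\begin{definition}[closed set]
A set $B\subseteq U$ is \emph{closed} if $B_K$ is a field over which $K$ is separable and which, when $e<\infty$, contains a $p$-basis of $K$.
\end{definition}

Fix a closed set $A$ and name its elements by constants. So parameter sets contain $A$, partial isomorphisms fix $A$, and ``definable'' and ``semialgebraic'' mean over $A$ unless other parameters are mentioned. Let $\cl B$ be the smallest closed and separably closed field containing $A_K\cup B_K$, and let $N=\cl A=A_K^s$.

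If $e<\infty$, fix a $p$-basis $\beta$ in $A_K$. A \emph{frame} is the tuple $\beta$ if $e<\infty$, and any finite $p$-independent tuple of $K$ if $e=\infty$. If $y$ is a frame and $x\in K^p(y)$, then $x=\sum_I y^Ix_I^p$ uniquely, where the exponents in $I$ are less than $p$. The $x_I$ are the \emph{components} of $x$. A field containing $A_K$ is closed if and only if it is stable under taking components with respect to the frames it contains.

If $e<\infty$, let $\lambda^kx$ be the tuple of the $p^{ke}$ components of $x$ obtained by iterating $k$ times. On a tuple, $\lambda^k$ acts on the field coordinates and keeps the imaginary ones. It is a bijection, and its inverse is the restriction to $U$ of a polynomial map $\rho_k$. For a closed field $E\supseteq A_K$ and a tuple $w$ from $K$,
\begin{equation}\label{lambda}
x\in E(w)^s\quad\Longrightarrow\quad\lambda^kx\subseteq E(\lambda^kw)^s.
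\end{equation}
Indeed, if $E'$ is the field on the right, then $(E')^{p^k}(\beta)$ is separably closed and contains $E(w)$.

The pure field $K$ is stable. We write $B\ind_CB'$ when $B_K$ and $B'_K$ are independent over $C_K$ \emph{in the pure field}, and we omit $C$ when $C=A$. A tuple $u\in K^d$ is \emph{free over $B$} if, in the pure field, it realizes over $B_K$ the generic type of the connected group $(K^d,+)$.

\begin{fact}[\cite{Del,Sro}]\label{scf}\leavevmode
\begin{enumerate}
\item The algebraic closure of $B_K$ in the pure field is $\cl B$.
\item If $B\ind B'$, then $\cl B$ and $\cl{B'}$ are linearly disjoint over $N$ and $\cl{BB'}=\cl B\vee\cl{B'}$.
\item If $e=\infty$, then $u$ is free over $B$ if and only if it is $p$-independent over $K^p\cl B$. If $e<\infty$, then $u$ is free over $B$ if and only if each $\lambda^ku$ is algebraically independent over $\cl B$.
\end{enumerate}
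\end{fact}

In (ii), $N$ need not be a model. By quantifier elimination, the two conditions determine an $N$-invariant extension of the pure type of $\cl B$ over $N$, which is therefore its unique non-forking extension.

\begin{fact}[\cite{Hon}]\label{hong}
An isomorphism of valued fields between two subfields over which $K$ is separable is elementary. Such a subfield is an elementary substructure if it is separably closed, non-trivially valued and of imperfection degree $e$.
\end{fact}

Since $K/N$ is separable, every finite tuple $t$ from $K$ contains a separating transcendence basis of $N(t)/N$.

\begin{lemma}\label{free}
Let $t$ be a finite tuple from $K$ of transcendence degree at most $d$ over $N$. Suppose that $N(t)\vee\cl B$ contains a $d$-tuple $u$ free over $B$. Then every separating transcendence basis $w$ of $N(t)/N$ has length $d$ and is free over $B$. In particular $t\ind B$.
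\end{lemma}

\begin{proof}
We have $u\subseteq\cl B(w)^s$. If $e=\infty$, it follows that $u\subseteq K^p\cl B(w)$, and we compare degrees over $K^p\cl B$. If $e<\infty$, then $\lambda^ku\subseteq\cl B(\lambda^kw)^s$ by \eqref{lambda}, and we compare transcendence degrees.
\end{proof}

\begin{lemma}\label{realize}
Every non-empty open subset of $K^d$ contains a tuple free over any given set. Moreover, let $B$ be closed, let $u$ be a finite tuple of field elements of $\Omega$ algebraically independent over $B_K$, and let $C\subseteq\Omega$ satisfy $C_K\subseteq B_K(u)^s$. Then there is a partial isomorphism $\iota:B\cup u\cup C\to U$ fixing $B$ with $\iota u$ free over $B$.
\end{lemma}

\begin{proof}
If $x$ is free over a set containing $c$ and $\varepsilon\neq0$, then so are $c+\varepsilon x$ and $c+\varepsilon/x$. One of them lies in $c+\varepsilon\mathcal O$, where $\mathcal O$ is the valuation ring. This gives the first assertion.

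Each semialgebraic set over $B$ containing $u$ has interior, and so contains a tuple free over $B$. Saturation provides $\iota u$. Any extension of $\iota$ into $U\alg$ to a finite part of $C$ lands in $U$, because $K$ is separably closed and $U$ contains all the imaginary elements. We conclude by saturation again.
\end{proof}

For finite $e$, most of the next lemma is contained in \cite{HKR}.

\begin{lemma}\label{types}\leavevmode
\begin{enumerate}
\item A partial isomorphism between closed sets is elementary in $U$.
\item (Extension) For all $x$ and $C\subseteq B$, there is $x'\equiv_Cx$ with $x'\ind_CB$.
\item $\acl(B)_K=\cl B$.
\item If $B$ is closed, then $\dcl(B)\subseteq\dclsa(B)$.
\item Let $B$ be closed and let $a$ be a tuple from $B$ satisfying a formula $\varphi(x)$. There are tuples $z_0,y_0$ from $B_K$, with $y_0$ a frame, and a semialgebraic formula $\psi(x,z,y)$ true of $(a,z_0,y_0)$, such that in $U$ the condition ``$\psi(x,z,y)$ and $y$ is a frame'' implies $\varphi(x)$.
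\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma:B\to B'$ be given and let $s\in B$ be imaginary. The matrices lying over $s$ form an open set, so one of them, $u$, is free over $B$. If $e=\infty$, Lemma~\ref{realize} extends $\sigma$ so that $\sigma u$ is free over $B'$, and then $B_K(u)$ and $B'_K(\sigma u)$ are closed. If $e<\infty$, consider the image under $\sigma$ of the semialgebraic type of $(\lambda^ku)_k$ over $B$. Each $\lambda^ku$ is algebraically independent over $B_K$ and determines the previous terms polynomially, so this type is realized in $U$ by density and saturation. The realization has the form $(\lambda^ku')_k$, and both sequences generate closed fields. Iterating, we may assume that every imaginary element of $B$ has a lift in $B_K$. Now Fact~\ref{hong} applies.

(ii) Choose an infinite sequence $u$ of tuples, each free over $Cx$ and the previous ones, which includes an element of non-zero valuation and a lift of each imaginary element of $C$. By Fact~\ref{hong}, $\cl{Cu}$ is the field part of an elementary substructure $C'\supseteq C$, and $x\ind_CC'$. Let $x'$ realize a coheir of $\tp(x/C')$ over $C'B$. Then $x'\ind_{C'}B$, so $x'\ind_CB$.

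(iii) By (ii), any $c\in\acl(B)_K$ has a $B$-conjugate $c'$ with $c'\ind_B\acl(B)$. Then $c'\ind_Bc'$, so $c'$ lies in $\cl B$, and hence so does $c$.

(iv) By (iii), an element $c\in\dcl(B)$ is imaginary or lies in $B_K^s$. If $c\notin\dclsa(B)$, its semialgebraic type over $B$ therefore has another realization $c'$ in $U$. Adjoining $c$ or $c'$ to $B$ generates closed sets, so $c\equiv_Bc'$ by (i). This is a contradiction.

(v) Fix a $p$-basis of $B_K$, equal to $\beta$ if $e<\infty$. A partial isomorphism $B\to U$ which keeps it $p$-independent has closed image, and so is elementary. Apply compactness.
\end{proof}

By (iii), the relation $\ind$ is unchanged when sets are replaced by their algebraic closures in $U$. If $e<\infty$, then by (i), (iv) and compactness, every definable condition on $x$ and every definable function of $x$ is semialgebraic in $\lambda^kx$ for all large $k$.

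We call a condition \emph{open} if it is a possibly infinite disjunction of formulas. For instance, $z\subseteq N(w)\vee\cl y$ is an open condition on finite tuples $(z,w,y)$. It says that each coordinate of $z$ is a simple root of a polynomial whose coefficients are polynomials in $w$ and in definable functions of $y$. Since projections of type-definable sets are type-definable, we have the following principle.
\begin{itemize}
\item[(P)] Let $Z$ be a type-definable set of pairs with first projection $Y$. If the preimage in $Z$ of a set $Y_0\subseteq Y$ is relatively open, then $Y_0$ is relatively open in $Y$.
\end{itemize}

\section{Generics}\label{sec:gen}

From now on $G$ is a definable group. We adapt the stratified ranks used for groups in simple theories \cite{Pil98}. Here the group law involves the valuation, while dividing is computed in the pure field.

\begin{definition}[rank]
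Let $\delta=(\varphi(x,y),k)$ consist of a ring formula and an integer $k\geq2$. A \emph{$\delta$-chain} for $a\in G$ over $B$ is a sequence $(g_i,h_i,\varepsilon_i,c_i)_i$, with $g_i,h_i\in G$, $\varepsilon_i=\pm1$ and $c_i$ a tuple from $K$, such that:
\begin{itemize}
\item $\varphi((g_ia^{\varepsilon_i}h_i)_K,c_i)$ holds;
\item in the pure field, $\varphi(x,c_i)$ $k$-divides over the field part $C_i$ of $B\cup(g_j,h_j)_{j\leq i}\cup(c_j)_{j<i}$.
\end{itemize}
Let $R_\delta(a/B)$ be the supremum of the lengths of the finite $\delta$-chains.
\end{definition}

\begin{lemma}\label{rank}\leavevmode
\begin{enumerate}
\item The condition $R_\delta(a/b)\geq n$ is type-definable in $(a,b)$, and $R_\delta$ is bounded.
\item If $g,h\in G$ are tuples from $B$, then $R_\delta(ga^{\pm1}h/B)=R_\delta(a/B)$.
\item If $C\subseteq B$, then $R_\delta(a/B)\leq R_\delta(a/C)$, with equality for all $\delta$ if and only if $a\ind_CB$.
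\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion holds because $k$-dividing is type-definable in the parameter and the base. If $R_\delta$ were unbounded, compactness would give some $a$ with a chain of length $\omega_1$. As $(g_ia^{\varepsilon_i}h_i)_K\subseteq\cl{C_ia}$, the tuple $a_K$ would fork with $c_i$ over $C_i$ for every $i<\omega_1$. This contradicts local character in the pure field.

(ii) Absorb $g$, $h$ and the sign into $g_i$, $h_i$ and $\varepsilon_i$. This does not change $\cl{C_i}$, so it does not affect $k$-dividing.

(iii) A chain over $B$ is a chain over $C$. If $a\ind_CB$ fails, then $a_K$ satisfies some $\varphi(x,c)$, with $c$ from $B_K$, which $k$-divides over $C_K$. Putting $(1,1,1,c)$ in front of a $(\varphi,k)$-chain over $B$ gives a longer chain over $C$. Suppose now that $a\ind_CB$, and take a chain over $C$. By extension we may assume it independent from $B$ over $Ca$. Then $B\ind_{C_i}c_i$ for each $i$, so $\varphi(x,c_i)$ still $k$-divides over $C_iB_K$.
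\end{proof}

\begin{definition}[generic element]\label{defgen}
Enumerate the pairs $\delta$ in order type $\omega$. An element $a\in G$ is \emph{generic over $B$} if $(R_\delta(a/B))_\delta$ is lexicographically maximal among the elements of $G$. It is \emph{generic} if it is generic over $A$.
\end{definition}

\begin{proposition}\label{gen}\leavevmode
\begin{enumerate}
\item Generics exist over every set.
\item An element $a$ is generic over $B$ if and only if it is generic and $a\ind B$.
\item If $a$ is generic over $B$ and $g,h\in G$ are tuples from $B$, then $ga^{\pm1}h$ is generic over $B$.
\item The condition ``$a$ is generic over $b$'' is type-definable in $(a,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{rank}(i) and compactness, the lexicographic maximum $(r_\delta)_\delta$ over $A$ is attained. By extension and Lemma~\ref{rank}(iii), it is also the maximum over $B$, and (ii) holds. Lemma~\ref{rank}(ii) gives (iii). Finally, $a$ is generic over $b$ if and only if $R_\delta(a/b)\geq r_\delta$ for all $\delta$.
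\end{proof}

These properties are preserved by definable isomorphisms. When we change coordinates on $G$, we simply transport the notion of generic.

\begin{lemma}\label{extend}
Let $l$ be an injection from the set of generics of $G$ to an abstract group, such that $l(ab)=l(a)l(b)$ for independent generics $a,b$. Then $l$ extends to an embedding $j$ of $G$, given by $j(g)=l(gx)l(x)^{-1}$ for any $x$ generic over $g$.
\end{lemma}

\begin{proof}
If $y$ is generic over $(g,x)$, then $l(gy)=l(gx)l(x^{-1}y)$ and $l(y)=l(x)l(x^{-1}y)$. So $x$ and $y$ give the same value, and $j$ is well defined. For $x$ generic over $(g,h)$ we get
\[j(gh)=l(ghx)l(hx)^{-1}\,l(hx)l(x)^{-1}=j(g)j(h).\]
The formula for $j$ shows that it extends $l$ and has trivial kernel.
\end{proof}

\section{Coefficient fields}\label{sec:cf}

We begin with some field theory.

\begin{lemma}\label{fields}
Let $P$ and $Q$ be separably closed subfields of $\Omega$, linearly disjoint over $N$.
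\begin{enumerate}
\item For every finite $z\subseteq P\vee Q$, there is a least separably closed field $E$ with $N\subseteq E\subseteq P$ and $z\subseteq E\vee Q$. We call it the \emph{coefficient field} $\cf(z)$.
\item If $N\subseteq E\subseteq P$ and $N\subseteq E'\subseteq Q$ are separably closed, then $(E\vee Q)\cap(P\vee E')=E\vee E'$.
\item If $w$ is a finite tuple and $N\subseteq E\subseteq N(w)^s$ is separably closed, then $E=N(t)^s$ for some finite tuple $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\subseteq E\subseteq P$ be separably closed. Then $P/E$ is primary, and so is $PQ/EQ$ \cite[Section 2.6]{FJ}. That is, $PQ$ and $E\vee Q$ are linearly disjoint over $EQ$. Thus an element of $P\vee Q$ lies in $E\vee Q$ if and only if its minimal polynomial over $PQ$ has coefficients in $EQ$. Together with the symmetric statement and the equality $EQ\cap PE'=EE'$, this proves (ii).

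It also follows that $z\subseteq E\vee Q$ if and only if $EQ(z)$ and $P$ are linearly disjoint over $E$. This says that the ideal of algebraic relations over $P$ among $z$ and the elements of $Q$ is defined over $E$. So (i) follows from the existence of a smallest field of definition.

For (iii), let $t_0$ be a transcendence basis of $E/N$ and let $L$ be the relative algebraic closure of $N(t_0)$ in $N(w,t_0)$. It is finite over $N(t_0)$. The minimal polynomial over $N(w,t_0)$ of an element of $E$ is separable and has coefficients in $L$. So $N(t_0)^s\subseteq E\subseteq L^s$, and $L^s$ is finite over $N(t_0)^s$.
\end{proof}

By (i) and (ii), $\cf(z)$ does not change when $P$ and $Q$ are enlarged, as long as they remain linearly disjoint. We will also use the following remark, in $U$ and in $\Omega$. If $N(t)^s$ is invariant under automorphisms over $C$ and $t$ is algebraic over $C$, then $t$ can be chosen definable over $C$. Indeed, replace each coordinate of $t$ by the symmetric functions of its distinct conjugates.

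Replacing $G$ by $\{(g,g^{-1}):g\in G\}$, we assume that inversion is a permutation of the coordinates.

For a finite set $X\subseteq K$, let $X^+$ consist of $X$, the differences, products and quotients of its elements, and their components with respect to frames from $X$. Given $k\geq 0$ and a finite set $X_0\subseteq A_K$, let $\tau(x)$ be obtained by applying this operation $k$ times to $X_0\cup x_K$. The maps $\tau$ form a directed family, and the union of the sets $\tau(x)$ is a field with separable closure $\cl x$. Each $\tau(x)$ is enumerated by a definable function of $x$, and $\tau(g^{-1})=\tau(g)$ for $g\in G$.

Call a partial isomorphism between subsets of $U$ \emph{admissible} if it sends frames to frames. If $\iota$ is admissible and defined on $x$ and $\tau(x)$, then induction on $k$ gives
\begin{equation}\label{tau}
\iota(\tau(x))\subseteq\tau(\iota x).
\end{equation}

\begin{lemma}\label{uniform}
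There is a map $\tau$ such that, for all $g,h\in G$ and all $a$ generic over $(g,h)$, the field $E=N(\tau(a))\vee\cl{g,h}$ has the following properties.
\begin{enumerate}
\item $(gah)_K\subseteq E$.
\item If $\iota$ is admissible, is defined on $E$, $a$ and $gah$, and fixes $g$ and $h$, then $\iota a\in G$ and $\iota(gah)=g\,(\iota a)\,h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix such a triple. Apply Lemma~\ref{types}(v) to the tuple $(a,g,h,gah)$ and the formula ``$x_1\in G$ and $x_4=x_2x_1x_3$'', in a closed set whose field part is $\cl{a,g,h}=\cl a\vee\cl{g,h}$. We obtain a formula $\psi$. For some $\tau$, the field $N(\tau(a))\vee\cl{g,h}$ contains $(gah)_K$, as well as a tuple $z$ and a frame $y$ satisfying $\psi(a,g,h,gah,z,y)$.

For fixed $\psi$ and $\tau$, this last statement is an open condition on $(a,g,h)$. It implies (i) and (ii), and it persists when $\tau$ grows. The set of triples is type-definable by Proposition~\ref{gen}(iv), so compactness provides a single $\tau$.
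\end{proof}

We fix such a $\tau$.

\begin{definition}[the field $F(a)$]
Let $a$ be generic. For $g,h\in G$ with $(g,h)\ind a$, compute $\cf(\tau(gah))$ with $P=\cl a$ and $Q=\cl{g,h}$. Let $F(a)\subseteq\cl a$ be the separably closed field generated by all these coefficient fields.
\end{definition}

Taking $g=h=1$ shows that $a_K\subseteq F(a)$. Conjugating $(g,h)$ over $a\cup\cl a$ does not change $\cf(\tau(gah))$. So, by extension, it is enough to consider pairs $(g,h)$ independent from any prescribed set containing $a$.

\begin{lemma}\label{F}
Let $a$ be generic and let $b\in G$ satisfy $b\ind a$.
\begin{enumerate}
\item $F(a^{-1})=F(a)$ and $F(ab)\vee\cl b=F(a)\vee\cl b=F(ba)\vee\cl b$.
\item If $b$ is generic, then $F(ab)\subseteq F(a)\vee F(b)$.
\item There are an integer $d$ and a definable function $t$ such that, for every generic $x$, the field $F(x)$ equals $N(t(x))^s$ and has transcendence degree $d$ over $N$.
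\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first equality follows from $\tau(ga^{-1}h)=\tau(h^{-1}ag^{-1})$. Let $(g,h)\ind(a,b)$. Then $(g,bh)\ind a$, so
\[\tau(g\,ab\,h)\subseteq F(a)\vee\cl{g,bh}\subseteq\bigl(F(a)\vee\cl b\bigr)\vee\cl{g,h}.\]
Computing coefficient fields in $P=\cl{a,b}$, we find $F(ab)\subseteq F(a)\vee\cl b$. The same argument for $ab$ and $b^{-1}$ gives $F(a)\subseteq F(ab)\vee\cl b$. The case of $ba$ is symmetric.

(ii) By (i), $F(ab)$ lies in both $F(a)\vee\cl b$ and $\cl a\vee F(b)$. Apply Lemma~\ref{fields}(ii).

(iii) Let $x$ be generic. For each $(g,h)\ind x$ there is a finite $w\subseteq\dcl(x)_K$ with $\tau(gxh)\subseteq N(w)\vee\cl{g,h}$. These pairs form a set type-definable over $x$, so one $w$ works for all of them. Thus $F(x)\subseteq N(w)^s$. By Lemma~\ref{fields}(iii) and the remark on symmetric functions, $F(x)=N(t(x))^s$ for some definable function $t$, which so far depends on $x$.

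Fix the type $q$ of a generic, and a function $t_q$ which works for its realizations. Let $Z$ be the type-definable set of pairs $(x,c)$ of independent generics with $c\models q$. It projects onto the set of generics. For $(x,c)\in Z$, the element $y=c^{-1}x$ is independent from $c$ and also from $x$, and (i) gives
\begin{equation}\label{compare}
F(x)\vee\cl y=F(c)\vee\cl y.
\end{equation}
So the transcendence degree of $F(x)$ is constant. Moreover, let $t$ be any definable function with values in a power of $K$. By \eqref{compare} and Lemma~\ref{fields}(ii), the equality $F(x)=N(t(x))^s$ is equivalent on $Z$ to the open condition $N(t(x))\vee\cl y=N(t_q(c))\vee\cl y$. By (P), the generics for which $t$ works form a relatively open set. By compactness, finitely many functions $t$ can be glued along a definable partition, after padding them with zeros.
\end{proof}

\begin{proposition}\label{Ffree}
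For every generic $x$, the field $F(x)$ contains a free $d$-tuple.
\end{proposition}

\begin{proof}
It suffices to find one generic with this property. Indeed, let $q$ be its type and use \eqref{compare}. A free $d$-tuple in $F(c)$ is free over $y$, since $c\ind y$, so Lemma~\ref{free} applies to $t(x)$.

Start with any generic $a$. By Lemma~\ref{F}(iii), finitely many fields $\cf(\tau(g_iah_i))$, $1\leq i\leq r$, generate $F(a)$. Conjugating the pairs one at a time, we may assume that they are jointly independent from $a$. Let $g_0$ be generic over $a$ and all these pairs, and let $h_0=1$. Put $Q=\cl{(g_i,h_i)_{0\leq i\leq r}}$, and let $B$ be the closed set consisting of $A$, $Q$ and the $g_i,h_i$. Then $a\ind B$. By Lemma~\ref{F}(i),
\[E:=F(a)\vee Q=F(g_0a)\vee Q.\]
This field contains $\tau(a)$ and every $\tau(g_iah_i)$.

Let $u$ be a separating transcendence basis of $F(a)/N$. It is algebraically independent over $Q$, and $E=Q(u)^s$. Lemma~\ref{realize} gives a partial isomorphism $\iota$ into $U$, fixing $B$ and defined on $E$, $a$ and the $g_iah_i$, such that $\iota u$ is free over $B$. This map is admissible. For $e<\infty$ it fixes $\beta$. For $e=\infty$, a frame from $E$ is $p$-independent in $E$, so its image is $p$-independent in the closed field $\iota E=Q(\iota u)^s$, and hence in $K$. By Lemma~\ref{uniform}, the tuple $a'=\iota a$ lies in $G$ and
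\[\iota(g_iah_i)=g_ia'h_i\qquad(0\leq i\leq r).\]

We check that $a'$ is generic over $B$. The field $\iota F(g_0a)$ contains $(g_0a')_K$ and has transcendence degree $d$ over $N$, and $\iota F(g_0a)\vee Q$ contains $\iota u$. By Lemma~\ref{free}, $g_0a'\ind B$. So $g_0$ is generic over $g_0a'$, and $a'=g_0^{-1}(g_0a')$ is generic. Also $a'\ind B$, because $a'_K\subseteq N(\iota u)^s$.

Now compute coefficient fields with respect to $P=\cl{\iota u}$ and $Q$. The field $P$ contains both $\iota F(a)$ and $F(a')$. The set $\iota\tau(g_iah_i)$ lies in $\iota F(a)\vee Q$. By \eqref{tau}, it also lies in $\tau(g_ia'h_i)\subseteq F(a')\vee Q$. By Lemma~\ref{fields}(i), it therefore lies in $(\iota F(a)\cap F(a'))\vee Q$. Applying $\iota^{-1}$, we see that $\iota^{-1}(\iota F(a)\cap F(a'))$ contains every $\cf(\tau(g_iah_i))$, and so is all of $F(a)$. Hence $F(a')$ contains the free tuple $\iota u$.
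\end{proof}

\section{Group chunks}\label{sec:chunk}

Let $V$ be an affine variety of pure dimension $d$ over $A_K$, possibly reducible, and let $S$ be a product of imaginary sorts. A point of $(V\times S)(U)$ is a \emph{free point} if some $d$ of its field coordinates form a free tuple. The free points form a type-definable set.

\begin{proposition}\label{chart}
After replacing $G$ by a definably isomorphic group, there are $d$, $V$ and $S$ as above, a semialgebraic set $W\subseteq V\times S$ and a semialgebraic map $m$ such that:
\begin{enumerate}
\item $V$ is a finite union of loci over $A_K$ of tuples $a_K$ with $a$ generic, and so is geometrically reduced;
\item the generics of $G$ are exactly the free points of $W$;
\item inversion in $G$ is given by a permutation $i$ of the coordinates;
\item for independent generics $a,b$, we have $ab=m(a,b)$ and $(ab)_K\subseteq N(a_K,b_K)^s$.
\end{enumerate}
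If $e<\infty$, we may also arrange that finitely many given definable functions on $G$ become restrictions of semialgebraic maps.
\end{proposition}

\begin{proof}
Replace $a\in G$ by $(a,t(a),t(a^{-1}))$, with $t$ as in Lemma~\ref{F}. Then (iii) holds and $F(a)=N(a_K)^s$ for generic $a$. Lemma~\ref{F}(ii) gives the separability in (iv). By compactness, finitely many loci cover the field parts of all generics. Let $V$ be their union. By Proposition~\ref{Ffree} and Lemma~\ref{free}, every generic is a free point of $V\times S$.

We claim that some formula $\chi$ defines the generics among the free points. Let $Z$ be the set of pairs $(x,g)$ with $x$ a free point and $g$ generic over $x$. Consider the open condition
\[x\in G,\qquad (gx)_K\in V,\qquad x_K\subseteq N((gx)_K)\vee\cl g.\]
If $x$ is generic, it holds by Lemma~\ref{F}(i). Conversely, suppose it holds. Since $x_K$ contains a $d$-tuple free over $g$, Lemma~\ref{free} gives $gx\ind g$. So $x=g^{-1}(gx)$ is generic. By (P), the generics are relatively open among the free points. They are also type-definable, which proves the claim.

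Suppose that $e=\infty$. If $x$ is a free point, or a pair of independent generics, then $A_K(x_K)$ is separably algebraic over the field generated by $A_K$ and a free tuple, and so is closed. By Lemma~\ref{types}(i), the type of $x$ is determined by its semialgebraic type. By Lemma~\ref{types}(iv), $\dcl(x)\subseteq\dclsa(x)$. Compactness now yields $W$ and $m$.

Suppose that $e<\infty$. As in \cite{BD}, we pass to a Weil restriction. Choose $k$ such that $\chi$, the given functions and multiplication become semialgebraic after applying $\lambda^k$ to their arguments. Say $\chi(x)\Leftrightarrow\psi(\lambda^kx)$ and $ab=m_0(\lambda^ka,\lambda^kb)$. We show that $\lambda^kG$ is as required, with $d'=dp^{ke}$ in place of $d$.

Let $a$ be generic and let $u\subseteq a_K$ be a separating transcendence basis. By \eqref{lambda}, $\lambda^ka_K$ is separably algebraic over the field generated by $N$ and the free $d'$-tuple $\lambda^ku$. So, defining $V'$ as before, $\lambda^ka$ is a free point of $V'\times S$. Conversely, let $\lambda^kx$ be a free point of $V'\times S$. Then $x_K\in V$, because $\rho_k(V')\subseteq V$. If $w\subseteq x_K$ is a separating transcendence basis, then $|w|\leq d$ and, by \eqref{lambda}, $N(\lambda^kw)^s$ contains a free $d'$-tuple. By Lemma~\ref{free}, $|w|=d$ and $\lambda^kw$ is free. Hence $w$ is free and $x$ is a free point. So (ii) holds for the subset $W$ of $V'\times S$ defined by $\psi$.

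Property (iii) is preserved, and so is the separability in (iv), by \eqref{lambda}. By compactness there is a semialgebraic formula $\theta(x,y,z)$ which implies $z_K\subseteq N(x_K,y_K)^s$ and holds of $(\lambda^ka,\lambda^kb,\lambda^k(ab))$ for all independent generics $a,b$. For $x=\lambda^ka$ and $y=\lambda^kb$, any solution $z$ in $\Omega$ of
\[\theta(x,y,z)\ \wedge\ \rho_k(z)=m_0(x,y)\]
has its field part in $K$, where $\rho_k$ is injective. So $\lambda^k(ab)$ is the only solution, and this formula defines $m$.
\end{proof}

Fix these data. An element $x\in W(\Omega)$ is \emph{wide over $B$} if $\dim(x/B)=d$. A sequence $(x_1,\dots,x_r)$ is wide (respectively generic) over $B$ if each term is wide (respectively generic) over $B$ and the previous terms. A sequence in $W$ is wide exactly when it has dimension $rd$, so the order of its terms does not matter.

\begin{lemma}\label{transfer}
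Let $B$ be closed. Generic sequences over $B$ are wide over $B$. Every wide sequence over $B$ has the same semialgebraic type over $B$ as some generic sequence over $B$.
\end{lemma}

\begin{proof}
A generic over a set $C$ contains a free $d$-tuple independent from $C$, and this tuple is free over $C$. This gives the first assertion. Let $(x_1,\dots,x_r)$ be wide over $B$. As $V$ is geometrically reduced, each $(x_s)_K$ contains a separating transcendence basis $u_s$ over $A_K$. Apply Lemma~\ref{realize} to $(u_1,\dots,u_r)$. The image of each $x_s$ is a free point of $W$, independent from $B$ and the previous terms.
\end{proof}

We now recall the group chunk theorem, in the form used in \cite{Rid,PPR}. A global partial type $\pi$, closed under implication, is definable if for each formula $\varphi(x,y)$ the set of $c$ with $\varphi(x,c)\in\pi$ is defined by a formula $\mathrm d_\pi x\,\varphi(x,y)$. The powers $\pi^{\otimes r}$ are defined by iterating $\mathrm d_\pi$.

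\begin{fact}[{\cite[Propositions 3.4 and 3.15]{HR}}]\label{chunk}
Work in a theory eliminating imaginaries, over a set $C$. Let $\pi$ be a definable partial type, possibly in infinitely many variables, and let $m,m_1,m_2$ be pro-definable maps such that:
\begin{enumerate}
\item $m(a,\cdot)_*\pi=\pi$ for every $a\models\pi|C$;
\item $\pi^{\otimes2}$ implies $m_1(x,m(x,y))=y$ and $m_2(m(x,y),y)=x$;
\item $\pi^{\otimes3}$ implies $m(x,m(y,z))=m(m(x,y),z)$.
\end{enumerate}
Then there are a projective system of definable groups $H_\alpha$ and a pro-definable injection $l=(l_\alpha)_\alpha$ from the realizations of $\pi|C$ to $\varprojlim H_\alpha$, all over $C$, such that $l(m(a,b))=l(a)l(b)$ whenever $a\models\pi|C$ and $b\models\pi|Ca$.
\end{fact}

\begin{proposition}\label{H}
After removing from $W$ a semialgebraic set of dimension less than $d$, we can identify $W$ semialgebraically with a subset of a semialgebraic group $H_1$, in such a way that $xy=m(x,y)$ and $x^{-1}=i(x)$ for wide pairs $(x,y)$. Moreover,
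\[H=\{h\in H_1: hx\in W\text{ for every $x$ wide over }h\}\]
is a semialgebraic subgroup containing the wide elements, and the identity on the generics of $G$ extends to an embedding $j:G\to H(U\alg)$.
\end{proposition}

\begin{proof}
Let $\pi$ be the global partial type of $\Omega$ saying that $x$ lies in $W$ and in no set of dimension less than $d$. It is definable, and $\pi|B$ is realized exactly by the elements wide over $B$. By Lemma~\ref{transfer}, $m$ is associative on wide triples, and for wide pairs we have $i(x),m(x,y)\in W$ and
\[m(i(x),m(x,y))=y=m(x,m(i(x),y)),\qquad m(m(x,y),i(y))=x.\]
It follows that, for wide $x$, the map $m(x,\cdot)$ permutes the elements wide over any set containing $x$. So Fact~\ref{chunk} applies. By compactness, some $l_\alpha$ is injective on a semialgebraic subset of $W$ containing all wide elements. Take $H_1=H_\alpha$. The first identity above gives $x^{-1}=i(x)$.

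The set $H$ is semialgebraic since $\pi$ is definable, and it contains the wide elements. If $h\in H$ and $x$ is wide over a set containing $h$, then so is $hx$. Thus $H$ is closed under products, and it contains $h^{-1}=x(hx)^{-1}$. The embedding $j$ is given by Lemma~\ref{extend}.
\end{proof}

\section{Rational points}\label{sec:main}

The set $H(U)$ depends on the coordinates chosen on $H$, as the Frobenius map shows. It remains to choose them so that $H(U)=j(G)$. For $x\in W$, the notation $x_K$ always refers to the coordinates of $W$. By Lemma~\ref{transfer},
\begin{equation}\label{sep}
(x^{\pm1}y)_K\subseteq N(x_K,y_K)^s\quad\text{for every wide pair }(x,y).
\end{equation}

\begin{lemma}\label{coord}
There is a semialgebraic injection $c$ from $H$ to a product of sorts such that, for all $h\in H(\Omega)$ and all $x$ wide over $h$,
\begin{equation}\label{star}
(hx)_K\subseteq N(c(h)_K,x_K)^s\qquad\text{and}\qquad c(h)_K\subseteq N(x_K,(hx)_K)^s.
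\end{equation}
\end{lemma}

\begin{proof}
We work in $\Omega$. Fix $h$, and let $h'$ and $h''$ be its field part and its imaginary part in the coordinates of $H_1$. Put $P=N(h')\alg$. For $x$ wide over $h$, put
\[P_x=N(x_K,(hx)_K)^s\subseteq P(x_K)\alg,\qquad Q_x=N(x_K)^s.\]
The extension $Q_x/N$ is regular, so it is linearly disjoint from any extension of $N$ from which it is algebraically independent.

If $(x,y)$ is wide over $h$, then $(hx,x^{-1}y)$ is a wide pair with product $hy$. So $(hy)_K\subseteq P_x\vee Q_y$ by \eqref{sep}. Given $y$ wide over $h$, choose $(x_1,x_2)$ wide over $(h,y)$. Then $P_{x_1}\cap P_{x_2}\subseteq P$, and Lemma~\ref{fields}(i) gives $(hy)_K\subseteq P\vee Q_y$. Let $E_y\subseteq P$ be the coefficient field of $(hy)_K$. For any $x$ wide over $h$, we can conjugate $y$ over $P\cup h$ so that it becomes wide over $(h,x)$. This does not change $E_y$, and so $E_y\subseteq P_x$.

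Let $E\subseteq P$ be the separably closed field generated by all the $E_y$. It is invariant over $h$ and contained in every $P_x$. By Lemma~\ref{fields}(iii) and the remark on symmetric functions, $E=N(s(h))^s$ for some semialgebraic function $s$. Since $h=(hy)y^{-1}$, the tuple $h'$ is algebraic over $EQ_y$. It is therefore algebraic over $E$, and $(h')^{p^r}\subseteq E$ for some $r$. The map $h\mapsto(s(h),(h')^{p^r},h'')$ is injective on $H$. It satisfies \eqref{star} at our fixed $h$, for all $x$ wide over $h$.

By compactness, a single semialgebraic formula $\theta(h,x)$ implying \eqref{star} holds for all these $x$. Hence the same map works on the semialgebraic set defined by $\mathrm d_\pi x\,\theta$. Finitely many such sets cover $H$. Make them disjoint, pad the maps with zeros, and separate their images by extra coordinates equal to $0$ or $1$.
\end{proof}

\begin{theorem}\label{main}
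Let $M$ be a separably closed non-trivially valued field of characteristic $p$ and imperfection degree $e\leq\infty$, in the geometric sorts. Let $A\subseteq M$ and, if $e<\infty$, assume that $A$ contains a $p$-basis. Let $G$ be an $A$-definable group. Then there is a group $H$, definable over $\dcl(A)$ in the valued field $M\alg$, such that $H(M)$ is a subgroup of $H(M\alg)$ and $G(M)$ is $A$-definably isomorphic to $H(M)$.

If $e<\infty$, this holds for every $A$-interpretable group.
\end{theorem}

\begin{proof}
For finite $e$, once a $p$-basis is named, $M$ eliminates imaginaries in the geometric sorts \cite[Theorem A]{HKR}. So the last assertion follows from the first. We may replace $M$ by $U$ and $A$ by the closed set $\dcl(A)$. Let $H$, $j$ and $c$ be as above. We claim that, for $h\in H(\Omega)$,
\[h\in j(G)\iff c(h)\text{ is a tuple from }U.\]

Suppose that $h=j(g)$. Then $h\in\dclsa(B)$ for some closed $B$ containing $g$. Let $x$ be generic over $B$. It is wide over $h$, and $hx=j(gx)=gx$ is a tuple from $U$. By \eqref{star}, $c(h)_K\subseteq K$. The imaginary part of $c(h)$ lies in $U\alg$, and hence in $U$.

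Conversely, suppose that $c(h)$ lies in $U$. Let $x$ be generic over $c(h)$. Then $x$ and $y=hx$ are wide over $h$. By \eqref{star}, $y_K\subseteq K$, so $y\in W(U)$. Applying \eqref{star} to $h^{-1}$ and $y$, we get
\[c(h^{-1})_K\subseteq N(x_K,y_K)^s\subseteq K\qquad\text{and}\qquad x_K\subseteq N(c(h^{-1})_K,y_K)^s.\]
The tuple $c(h^{-1})_K$ lies in $K$ and in $\dclsa(c(h))$, hence in $\cl{c(h)}$ by Lemma~\ref{types}(iii). So $N(y_K)\vee\cl{c(h)}$ contains $x_K$, and with it a $d$-tuple free over $c(h)$. By Lemma~\ref{free}, $y$ is a free point of $W$, that is, a generic of $G$. Therefore $h=j(y)j(x)^{-1}\in j(G)$, and the claim is proved.

Transport the group law of $H$ to $X=c(H)$. By the claim, $X(U)$ is a subgroup and $f=c\circ j:G\to X(U)$ is an isomorphism. We have $f(g)=z$ if and only if there is some $x$ generic over $g$ for which the product $c^{-1}(z)\,x$, computed in $H$, equals the product $gx$, computed in $G$. So the graph of $f$ is type-definable, and $f$ is definable by compactness.
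\end{proof}

When $e=\infty$, the theorem does not extend to interpretable groups, even as an embedding statement.

\begin{example}\label{quotient}
If $e=\infty$, the additive group $K/K^p$ admits no definable injection into a product of geometric sorts. Indeed, suppose that the fibers of a definable map $f$ on $K$ are the cosets of $K^p$, and include its parameters in $A$. Let $(x,z)$ be free and let $y=x+z^p$. Then $y$ is free, and
\[f(x)_K\subseteq\cl x\cap\cl y=N(x)^s\cap N(y)^s=N.\]
By extension over $f(x)$, there is a free $x'$ with $x'\ind x$ and $f(x')=f(x)$. But $(x,x')$ is then free, so $x-x'\notin K^p$.
\end{example}

Our arguments also apply in the absence of a valuation. For finite $e$ the following is the theorem of \cite{BD}. For $e=\infty$ it turns the embedding of \cite{Bar} into an isomorphism in the case of definable groups.

\begin{theorem}\label{pure}
A group definable in a pure separably closed field $K$, of any imperfection degree, is definably isomorphic to the group of $K$-points of an algebraic group over $K$.
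\end{theorem}

\begin{proof}
The perfect case is classical, and we may assume $K$ saturated. Omit the imaginary sorts and read ``constructible'' for ``semialgebraic''. Fact~\ref{hong} becomes quantifier elimination for separably closed fields \cite{Del}. The second assertion of Lemma~\ref{realize} holds with any free tuple as $\iota u$, and the first is not needed. The valuation is used nowhere else in the proofs of Proposition~\ref{chart} and Lemma~\ref{transfer}.

For a wide pair $(x,y)$, the tuple $m(x,y)$ is now both separable and purely inseparable over $A_K(x,y)$, so it is rational. The identities in the proof of Proposition~\ref{H} show that $m$ is a birational group law on the smooth locus of $V$. By Weil's theorem, in the form of \cite[Section 5.1, Theorem 5]{BLR}, a dense open subset of $V$ is identified with a dense open subset of a smooth algebraic group $H$ over $A_K$ whose law extends $m$. Lemma~\ref{extend} gives an embedding $j:G\to H(K)$, which is definable as before.

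Let $h\in H(K)$ and let $x$ be generic over $h$. Then $y=hx$ lies in $W(K)$, and $\cl h(y)=\cl h(x)$. By Lemma~\ref{free}, $y$ is a free point of $W$. So $h=j(y)j(x)^{-1}$, and $j$ is onto.
\end{proof}

\section{Hasse derivations}\label{sec:hasse}

We finish with the setting of \cite{Rid}. Let $1\leq e<\infty$. The theory $\mathrm{SCVH}_{p,e}$ is that of separably closed non-trivially valued fields of imperfection degree $e$, in the geometric sorts, with $e$ commuting iterative Hasse derivations $(D_{n,k})_{k\geq0}$ such that $K^p$ is the common kernel of the $D_{n,1}$. In this section $A$ is an arbitrary substructure. It need not be closed and is no longer named by constants.

\begin{fact}\label{scvh}
Let $A$ be a substructure of a model of $\mathrm{SCVH}_{p,e}$.
\begin{enumerate}
\item The theory eliminates imaginaries, and $\dcl(A)\subseteq\dclsa(A)$ \cite[Corollary 4.20 and Proposition 5.5]{HKR}.
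\item For every $A$-definable group $G$, there are a pro-$A$-definable injection $\nabla$ on $G$ (the prolongation) and maps $m$ and $i$, pro-semialgebraic over $A$, such that $\nabla(gh)=m(\nabla g,\nabla h)$ and $\nabla(g^{-1})=i(\nabla g)$ for all $g,h\in G$. (See the proof of the main theorem in \cite[Section 5]{Rid}; this step does not use generics.)
\end{enumerate}
\end{fact}

\begin{theorem}\label{hasse}
Let $A$ be a substructure of $M\models\mathrm{SCVH}_{p,e}$ and let $G$ be any $A$-interpretable group. There are a group $H$, semialgebraic over $A$, and an $A$-definable group embedding $f:G(M)\to H(M\alg)$ with values in $H(M)$. If $A$ contains a $p$-basis, they can be chosen so that the image of $f$ is $H(M)$.
\end{theorem}

\begin{proof}
We may assume that $M=U$ is sufficiently saturated and homogeneous and that $G$ is definable. The operator $D_{n,k}$ is $K^{p^r}$-linear when $p^r>k$. It is therefore definable in the valued field over any substructure containing a $p$-basis. So the last assertion follows from Theorem~\ref{main} and Fact~\ref{scvh}(i).

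In general, apply the previous sections over a small elementary substructure $A'\supseteq A$. Let $\pi$ be the set of semialgebraic formulas $\varphi(x,c)$, with $c$ from $U\alg$, such that $\varphi(\nabla a,c)$ holds for all $a$ generic over $B$. Here $B\supseteq A'$ is a closed set with $c\in\dclsa(B)$. Given $\varphi$, choose the coordinates in Proposition~\ref{chart} so that the finitely many coordinates of $\nabla$ occurring in $\varphi$ are given by a semialgebraic map $\nu$. By Lemma~\ref{transfer},
\[\varphi(x,c)\in\pi\iff\dim\{w\in W:\neg\varphi(\nu(w),c)\}<d.\]
So the choice of $B$ is irrelevant, and $\pi$ is a definable partial type of $U\alg$.

In the original coordinates of $G$, Definition~\ref{defgen} refers only to $G$ and $B$, and not to $A'$. Taking $B$ to contain both $A'$ and a given conjugate of it, we see that $\pi$ is invariant under $\Aut(U/A)$. After applying a power of the Frobenius map, the canonical parameter of $\mathrm d_\pi x\,\varphi$ lies in $U$, and hence in $\dcl(A)\subseteq\dclsa(A)$. So $\pi$ is definable over $A$.

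The rest of the argument follows \cite{Rid,PPR}. By induction on $r$, a semialgebraic formula over $A$ which holds on $\nabla(G)^r$ belongs to $\pi^{\otimes r}$. This gives conditions (ii) and (iii) of Fact~\ref{chunk}, with $m_1(x,y)=m(i(x),y)$ and $m_2(x,y)=m(x,i(y))$. By Proposition~\ref{gen}(iii), $m(\nabla g,\cdot)_*\pi=\pi$ for all $g\in G$. This equality is a conjunction of semialgebraic formulas over $A$ in $\nabla g$, so condition (i) holds as well. We obtain $l$ and the groups $H_\alpha$ over $A$.

For independent generics $a,b$ we have $\nabla a\models\pi|A$ and $\nabla b\models\pi|A\nabla a$. By compactness, some $l_\alpha\circ\nabla$ is injective on the generics, and Lemma~\ref{extend} extends it to an embedding $f:G\to H_\alpha(U\alg)$. The field coordinates of $f(g)=l_\alpha(\nabla(gx))\,l_\alpha(\nabla x)^{-1}$ are algebraic of bounded degree over $K$. So, after twisting the coordinates of $H_\alpha$ by a power of the Frobenius map, $f$ takes its values in $U$. Its graph is type-definable over $A'$ and invariant under $\Aut(U/A)$. Hence $f$ is $A$-definable.
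\end{proof}

Without a $p$-basis, surjectivity can fail.

\begin{example}\label{nobasis}
Let $D$ be one of the derivations $D_{n,1}$ which is not zero, and consider the additive group
\[G=\{x\in K:Dx=x^p\}.\]
Since $D^p=0$, there is $z$ with $Dz\neq0=D^2z$, and then $y=z/Dz$ satisfies $Dy=1$. Any root of the separable equation $x=1+yx^p$ is a non-zero element of $G$.

Suppose that $G$ is in bijection with $H(U)$, where both the semialgebraic set $H$ and the bijection are defined without parameters. The field $C=\bigcap_rK^{p^r}$ is algebraically closed, stable under the Hasse derivations and, by saturation, non-trivially valued. So it is an elementary substructure of $U\alg$, and $H(C)$ has at least two points. Their preimages lie in $\dcl(C)_K$, which is $C$ by Fact~\ref{scvh}(i). But $D$ vanishes on $C$, so $G\cap C=\{0\}$. This is a contradiction.
\end{example}

Thus the first question of \cite{Rid} has a positive answer for all groups, definably amenable or not. The second has a positive answer over any set containing a $p$-basis, and a negative one over arbitrary parameters. The groups not covered here are those interpretable in infinite imperfection degree outside the geometric sorts. Example~\ref{quotient} suggests the following.

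\begin{question}
When $e=\infty$, is every group interpretable in $M$ definably isomorphic to the quotient of a group $H(M)$, as in Theorem~\ref{main}, by a definable normal subgroup?
\end{question}

\end{document}
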